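\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\finish}{\hfill $\Box$ \par\medskip}
\title{\bf A Short Proof of Uehara's Theorem \\
on Rational Surface Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Uehara's theorem that the entropies of rational
surface automorphisms are exactly the logarithms of the spectral radii of
elements of the Weyl groups $W_N$. Each vector of the complexified Lorentz
lattice defines a blowup of the plane along a cuspidal cubic, and vectors in
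one Weyl orbit define isomorphic surfaces, with no genericity assumption.
An eigenvector therefore yields an automorphism, whose entropy can be read
off from its action on the cubic.
\end{abstract}

\section{Introduction} \label{sec:intro}

This paper concerns the values of the topological entropy of automorphisms
of complex rational surfaces. By Cantat \cite{C}, these are the only
projective surfaces that can carry an automorphism of positive entropy,
apart from blowups of tori, K3 surfaces and Enriques surfaces. Infinite
families of examples were found by Bedford and Kim \cite{BK}, McMullen
\cite{M} and Diller \cite{D}. Uehara \cite{U} then determined all the values
that occur, and our purpose is to prove his theorem by a simpler method.

Let $\mathbb{Z}^{1,N}$, $N \ge 3$, be the lattice with orthogonal basis
$e_0,\dots,e_N$, where $(e_0,e_0)=1$ and $(e_i,e_i)=-1$ for $i \ge 1$.
The form is extended bilinearly to $\mathbb{R}^{1,N}$ and $\mathbb{C}^{1,N}$.
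The {\sl Weyl group} $W_N$ is generated by the reflections
\[
\rho_i(x)=x+(x,\alpha_i)\,\alpha_i, \qquad
\alpha_0=e_0-e_1-e_2-e_3, \quad \alpha_i=e_i-e_{i+1} \quad (1 \le i<N).
\]
Writing $\lambda(\cdot)$ for the spectral radius, we put
\begin{align*}
\Lambda &:= \{\lambda(w) \mid w \in W_N,\ N \ge 3\}, \\
\mathbb{E} &:= \{\htop(F) \mid F \text{ is an automorphism of a smooth
projective rational surface}\}.
\end{align*}

\begin{theorem}[Uehara {\cite[Theorem 1.1]{U}}] \label{thm:main}
Every $\log\lambda$ with $\lambda \in \Lambda$ is the entropy of a rational
surface automorphism, and $\mathbb{E}=\log\Lambda$.
\end{theorem}

The inclusion $\mathbb{E} \subset \log\Lambda$ is classical
(see Proposition \ref{pro:classical}), so the problem is to construct
automorphisms. One says that $F$ {\sl realizes} $w \in W_N$ if $F^*$ is given
by $w$ in the standard basis of the cohomology of a blowup of $\mathbb{P}^2$.
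McMullen \cite{M} realized every $w$ that has $\lambda(w)>1$ and no periodic
roots, by blowing up points of a cuspidal cubic prescribed by an eigenvector
of $w$. For general $w$ these points lie in special position, and $w$ may
fail to be realized.

Two ways around this difficulty are known to us. Uehara \cite{U} encodes $w$
by orbit data, finds a criterion for their realizability, and modifies the
data in several stages until the criterion holds. Kim \cite{K} extends
McMullen's theory of marked blowups to infinitely near points, analyses the
nodal roots of the surface, and corrects $w$ by a suitable product of nodal
reflections. In both proofs the work lies in finding a realizable substitute
for $w$.

We avoid this work by prescribing only the action of $F$ on the cubic. Let
\[
C=\{yz^2=x^3\} \subset \mathbb{P}^2, \qquad p(t)=[t:t^3:1],
\]
so that $p$ identifies $\mathbb{C}$ with the smooth locus $C^*$ of $C$.
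A map that acts on $C^*$ as $t \mapsto dt+c$ is said to have
{\sl determinant} $d$. Theorem \ref{thm:main} will follow from the next
statement.

\begin{theorem} \label{thm:auto}
Let $d \neq 1$ be an eigenvalue of $w \in W_N$. Then some blowup of
$\mathbb{P}^2$ at $N$ points of $C^*$, proper or infinitely near, has an
automorphism $F$ that preserves the strict transform of $C$ and has
determinant $d$. If $d$ or one of its Galois conjugates has modulus greater
than $1$, then $\htop(F)=\log\lambda(w)$.
\end{theorem}

The idea is as follows. We attach a blowup $X_v$ to every
$v \in \mathbb{C}^{1,N}$ and show that there is always an isomorphism
$X_v \to X_{wv}$ of determinant $1$. It suffices to treat the generators.
For $i \ge 1$, the reflection $\rho_i$ only reorders the points. The
reflection $\rho_0$ is induced by a quadratic transformation, unless the
first three points are collinear. But they are collinear precisely when
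$\rho_0v=v$, and then the identity map will do. If now $wv=dv$, a linear map
gives a second isomorphism $X_v \to X_{wv}$, of determinant $d$, and the two
isomorphisms differ by the required automorphism. No orbit data, nodal roots
or Torelli theorem enter the argument.

Most of the ingredients have earlier sources. The passage from a vector to
points of $C$, and the use of restriction to $C$ to produce an eigenvalue,
are McMullen's \cite{M}. Lemma \ref{lem:quad} is a case of Diller's
\cite[Theorem 1]{D}; we prove it in a way that covers all infinitely near
configurations at once. For vectors orthogonal to no root, the verification
on generators appears in Perroni and Zhang \cite{PZ}. The link between Weyl
orbits and isomorphism classes of anticanonical surfaces goes back to
Looijenga \cite{L} and Harbourne \cite{H1,H2}. Letting a reflection act
trivially on its mirror is familiar from the symmetries of Painlev\'e
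equations (cf.\ \cite{S}), and one stage of \cite{U} likewise discards
degenerate quadratic factors. Our contribution is the observation that this
device, applied to an arbitrary word, already proves the whole theorem.
We do not reprove the further results of \cite{U} on orbit data, which
Theorem \ref{thm:main} no longer needs.

Section \ref{sec:pre} collects elementary facts on blowups along $C$, and
Section \ref{sec:const} proves Theorems \ref{thm:main} and \ref{thm:auto}.
Section \ref{sec:real} is a complement, not used in these proofs, which
identifies the Weyl group element realized by $F$.

\section{Preliminary} \label{sec:pre}

In this section we set up the surfaces and show that the determinant of an
automorphism controls its entropy. Besides standard surface theory \cite{B},
we quote only the following two results. On a rational surface $X$ we
identify $\Pic(X)$ with $H^2(X;\mathbb{Z})$.

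\begin{proposition} \label{pro:classical}
Let $F$ be an automorphism of a smooth projective rational surface $X$.
\begin{enumerate}
\item {\rm (Gromov \cite{G}, Yomdin \cite{Y})} We have
$\htop(F)=\log\lambda(F^*)$, where $F^*$ acts on $H^2(X;\mathbb{Z})$.
\item {\rm (Nagata \cite{N}; see also \cite{H1,H2})} If $\lambda(F^*)>1$,
then $X$ is obtained from $\mathbb{P}^2$ by $N \ge 10$ blowups, and $F$
realizes an element of $W_N$.
\end{enumerate}
\end{proposition}

For $a=(a_1,\dots,a_N) \in \mathbb{C}^N$ we define a surface $X(a)$ as
follows. Blow up $p(a_1) \in \mathbb{P}^2$ and identify $C$ with its strict
transform. Then blow up the point $p(a_2)$ of this curve, and continue in
the same way. Repeated entries of $a$ are allowed and give infinitely near
points. Since blowups at distinct points commute, the surface $X(a)$ with
its curve $C$ does not depend on the order of the $a_i$.

The group $\Pic(X(a)) \cong \mathbb{Z}^{1,N}$ has the standard basis
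$H,E_1,\dots,E_N$, formed by the total transforms of a line and of the
exceptional curves. We have
\[
C \sim 3H-E_1-\cdots-E_N=-K_{X(a)}, \qquad
H|_C \sim 3p(0), \qquad E_i|_C = p(a_i).
\]

All isomorphisms $g: X(a) \to X(a')$ considered below map $C$ onto $C$, and
so act on $C^*$ as $t \mapsto dt+c$. Determinants multiply under
composition. Blowing up corresponding points, we can lift $g$ to
\begin{equation} \label{eqn:lift}
X(a,b_1,\dots,b_k) \longrightarrow X(a',db_1+c,\dots,db_k+c)
\end{equation}
for any $b_1,\dots,b_k \in \mathbb{C}$, with the same action on $C$.
In particular, for $d \neq 0$ the linear map $[x:y:z] \mapsto [dx:d^3y:z]$
lifts to an isomorphism of determinant $d$,
\begin{equation} \label{eqn:scale}
L_d : X(a) \longrightarrow X(da).
\end{equation}

Given $D \in \Pic(X(a))$, represent $D|_C$ by a divisor $\sum n_j\,p(t_j)$
on $C^*$ and put
\[
\chi(D):=\sum n_j t_j \in \mathbb{C}.
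\]
This is well defined. Indeed, the local ring of the cusp is a localization
of $\mathbb{C}[u^2,u^3]$ with $u=1/t$. A rational function that is a unit
there is a constant multiple of $\prod(1-t_ju)^{n_j}$ with $\sum n_j=0$,
and the vanishing of its linear term in $u$ gives $\sum n_jt_j=0$.
Thus $\chi$ is a homomorphism with $\chi(H)=0$ and $\chi(E_i)=a_i$.
If $g$ acts on $C^*$ as $t \mapsto dt+c$, the definition gives
\begin{equation} \label{eqn:period}
\chi(g_*D)=d\,\chi(D)+c\,(D \cdot C).
\end{equation}

\begin{lemma} \label{lem:eigen}
If $a \neq 0$ and $F$ is an automorphism of $X(a)$ with determinant $d$,
then $d$ is an eigenvalue of $F^*$.
\end{lemma}
{\it Proof}.
The sublattice $C^\perp \subset \Pic(X(a))$ is invariant under $F_*$, and on
it $\chi \circ F_*=d\,\chi$ by (\ref{eqn:period}). Moreover $\chi$ is not
zero on $C^\perp$, because $3E_i-H \in C^\perp$ and $\chi(3E_i-H)=3a_i$.
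Hence $d$ is an eigenvalue of $F_*$, and so of its adjoint $F^*$.
\finish

\begin{lemma} \label{lem:lorentz}
If an isometry $A$ of $\mathbb{R}^{1,N}$ has an eigenvalue
$\mu \in \mathbb{C}$ with $|\mu|>1$, then $\lambda(A)=|\mu|$.
\end{lemma}
{\it Proof}.
Let $\mu'$ be an eigenvalue with $|\mu'|=\lambda(A)$, and let $u,u'$ be
eigenvectors for $\mu,\mu'$. The Hermitian form $(x,\bar{y})$ is
$A$-invariant, and none of $\mu\bar{\mu}$, $\mu\bar{\mu}'$,
$\mu'\bar{\mu}'$ equals $1$. The form therefore vanishes on the span of $u$
and $u'$. As it is negative definite on the hyperplane $e_0^\perp$, this
span has dimension one. Thus $\mu=\mu'$.
\finish

\section{Construction of Automorphisms} \label{sec:const}

In this section we prove the main theorems. The one geometric step is the
following description of a quadratic transformation centered on $C$.

\begin{lemma} \label{lem:quad}
Suppose that $c:=(a_1+a_2+a_3)/3$ is not zero. Then there is an isomorphism
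\[
g : X(a_1,a_2,a_3) \longrightarrow X(a_1-2c,\,a_2-2c,\,a_3-2c)
\]
that acts on $C^*$ as $t \mapsto t+c$.
\end{lemma}
{\it Proof}.
Put $Y:=X(a_1,a_2,a_3)$ and $P(t):=\prod(t-a_i)=t^3-3ct^2+\cdots$.
Substituting $(x,y,z)=(t,t^3,1)$ identifies linear forms with the span of
$1,t,t^3$, and quadratic forms with the space $V$ of polynomials of degree
at most $6$ without $t^5$ term.

\medskip\noindent
\underline{Step 1}: {\sl A smooth conic through the three points}.
Choose $b_1,b_2,b_3$ with sum $-3c$ such that no three of the six numbers
$a_i,b_j$ add up to zero. This is possible, since on the plane
$b_1+b_2+b_3=-3c$ each such sum is either nonconstant or equal to
$\pm 3c \neq 0$. The polynomial $P(t)\prod(t-b_j)$ lies in $V$ and so
defines a conic. This conic is smooth, for a linear factor would give a
cubic factor without $t^2$ term, that is, three roots with sum zero.

Blowing up a common point of two smooth curves lowers their intersection
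number by one. Hence the conic passes through all three centers, and its
strict transform $Q \subset Y$ satisfies
\[
Q \cong \mathbb{P}^1, \qquad Q \sim 2H-E_1-E_2-E_3, \qquad Q^2=1.
\]

\noindent
\underline{Step 2}: {\sl A second morphism to the plane}.
Since $H^1(Y,\mathcal{O}_Y)=0$, the exact sequence
\[
0 \to \mathcal{O}_Y \to \mathcal{O}_Y(Q) \to \mathcal{O}_{\mathbb{P}^1}(1) \to 0
\]
shows that $|Q|$ has dimension two and no base points. It defines a morphism
$\pi' : Y \to \mathbb{P}^2$, which is birational because $Q^2=1$.

As $E_i|_C=p(a_i)$, the sections of $\mathcal{O}_Y(Q)$ are quadratic forms
whose images in $V$ are divisible by $P$. The multiples of $P$ in $V$ form a
three-dimensional space with basis $P\cdot(t+c)$, $P\cdot(t+c)^3$, $P$.
These three elements are therefore a basis of $H^0(Y,\mathcal{O}_Y(Q))$.
Using them as coordinates, we get
\[
\pi'(p(t))=p(t+c).
\]

\noindent
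\underline{Step 3}: {\sl The centers of $\pi'$}.
Since $Y$ has Picard number four, $\pi'$ is a composition of three blowups
\cite[Theorem II.11]{B}. A $(-1)$-curve has intersection number one with the
anticanonical curve $C$. Its contraction therefore maps $C$ isomorphically
onto an anticanonical curve, and the center is a smooth point of that curve.
Applying this three times, we see that $\pi'$ lifts to an isomorphism
$g : Y \to X(a')$ for some $a' \in \mathbb{C}^3$, acting on $C^*$ as
$t \mapsto t+c$.

The pullbacks under $g$ of the three exceptional classes of $X(a')$ form a
basis of $Q^\perp \subset \Pic(Y)$ with Gram matrix $-I$. They are thus the
only classes $D$ with $D \cdot Q=0$, $D^2=-1$ and $D \cdot C=1$. The three
classes
\[
D_i:=H-E_j-E_k \qquad (\{i,j,k\}=\{1,2,3\})
\]
satisfy these equations. So, up to order, the entries of $a'$ are the
numbers $\chi(g_*D_i)$, and (\ref{eqn:period}) gives
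$\chi(g_*D_i)=-a_j-a_k+c=a_i-2c$.
\finish

For an arbitrary vector $v \in \mathbb{C}^{1,N}$, put
\[
a_i(v):=(v,e_i)-\tfrac{1}{3}(v,e_0) \quad (1 \le i \le N), \qquad
X_v:=X(a(v)).
\]
The map $v \mapsto a(v)$ is linear. Its kernel is spanned by
$3e_0-e_1-\cdots-e_N$, a vector fixed by $W_N$.

\begin{proposition} \label{pro:orbit}
For every $v \in \mathbb{C}^{1,N}$ and every $w \in W_N$ there is an
isomorphism $X_v \to X_{wv}$ of determinant $1$.
\end{proposition}
{\it Proof}.
Such isomorphisms can be composed, so we may assume that $w=\rho_i$.
If $(v,\alpha_i)=0$, then $\rho_iv=v$ and we take the identity. Suppose that
$(v,\alpha_i) \neq 0$, and write $a=a(v)$.

For $i \ge 1$, the reflection $\rho_i$ interchanges $a_i$ and $a_{i+1}$,
which changes neither the surface nor the curve $C$ on it.

For $i=0$, put $c:=(a_1+a_2+a_3)/3=-(v,\alpha_0)/3 \neq 0$. Then
$\rho_0v=v-3c\,\alpha_0$ and $3a(\alpha_0)=(2,2,2,-1,\dots,-1)$, so that
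\[
a(\rho_0v)=(a_1-2c,\,a_2-2c,\,a_3-2c,\,a_4+c,\,\dots,\,a_N+c).
\]
The isomorphism of Lemma \ref{lem:quad}, lifted as in (\ref{eqn:lift}),
therefore maps $X_v$ onto $X_{\rho_0v}$.
\finish

\noindent
{\it Proof of Theorem \ref{thm:auto}}.
Let $v \neq 0$ satisfy $wv=dv$. Proposition \ref{pro:orbit} gives an
isomorphism $G : X_v \to X_{wv}=X_{dv}$ of determinant $1$, and
(\ref{eqn:scale}) gives an isomorphism $L_d : X_v \to X_{dv}$ of determinant
$d$. Hence
\[
F:=G^{-1} \circ L_d
\]
is an automorphism of $X_v$ with determinant $d$.

Since $d \neq 1$, the vector $v$ is not fixed by $w$, and so $a(v) \neq 0$.
By Lemma \ref{lem:eigen}, $d$ is an eigenvalue of $F^*$. Both $w$ and $F^*$
are integral, so every Galois conjugate $d'$ of $d$ is an eigenvalue of
both. If $|d'|>1$, then Lemma \ref{lem:lorentz} yields
$\lambda(F^*)=|d'|=\lambda(w)$, and $\htop(F)=\log\lambda(w)$ by Proposition
\ref{pro:classical} (1).
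\finish

\noindent
{\it Proof of Theorem \ref{thm:main}}.
Let $w \in W_N$. If $\lambda(w)=1$, the identity of $\mathbb{P}^2$ has
entropy $\log\lambda(w)$. If $\lambda(w)>1$, apply Theorem \ref{thm:auto} to
an eigenvalue $d$ with $|d|=\lambda(w)$. This proves
$\log\Lambda \subset \mathbb{E}$. The opposite inclusion follows from
Proposition \ref{pro:classical} and the fact that $1 \in \Lambda$.
\finish

\section{Realizability} \label{sec:real}

The proof above did not require us to compute $F^*$. In this section we do
so, and obtain a finite test for realizing $w$ itself. It may be compared
with the criteria of \cite{U} and \cite[Theorem B]{K}.

Let $wv=dv$ as before. Fix the expression $w=\rho_{i_m} \cdots \rho_{i_1}$
used to construct $G$, and put
\[
\beta_k:=\rho_{i_1} \cdots \rho_{i_{k-1}}(\alpha_{i_k}) \qquad (1 \le k \le m).
\]

\begin{proposition} \label{pro:real}
The automorphism $F$ realizes the element $\check{w}$ obtained from this
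expression by deleting every letter $\rho_{i_k}$ with $(v,\beta_k)=0$.
In particular, $F$ realizes $w$ if none of $\beta_1,\dots,\beta_m$ is
orthogonal to $v$.
\end{proposition}
{\it Proof}.
We identify all Picard groups with $\mathbb{Z}^{1,N}$ by their standard
bases. Since
$(v,\beta_k)=(\rho_{i_{k-1}} \cdots \rho_{i_1}v,\,\alpha_{i_k})$, the deleted
letters are those for which the proof of Proposition \ref{pro:orbit} takes
the identity. We claim that the isomorphism $g$ chosen for any other letter
$\rho_i$ satisfies $g_*=\rho_i$. Granting this, we have $G_*=\check{w}$.
As $L_d$ preserves the standard bases, $F^*=L_d^* \circ G_*=\check{w}$.

For $i \ge 1$ the claim is clear, since two blowups at distinct points are
interchanged. For $i=0$, the proof of Lemma \ref{lem:quad} gives $g_*Q=H$,
$g_*E_\ell=E_\ell$ for $\ell>3$, and $g_*D_j=E_{\sigma(j)}$ for a permutation
$\sigma$ of $\{1,2,3\}$ with $a_{\sigma(j)}=a_j$. If $j<k \le 3$ and
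$a_j=a_k$, then $D_j-D_k=E_j-E_k$ is effective, and so is its image
$E_{\sigma(j)}-E_{\sigma(k)}$. This forces $\sigma(j)<\sigma(k)$, since
otherwise the negative of this nonzero class would be effective too.
Thus $\sigma$ is increasing on each set of indices with equal entries, and
is the identity. Hence $g_*=\rho_0$.
\finish

\begin{example}
Deleting letters cannot be avoided in general. Take
$w_0 \in W_{10} \subset W_{12}$ with $\lambda(w_0)>1$, and put
$w=\rho_{11}w_0$. An eigenvector $v \in \mathbb{C}^{1,10}$ of $w_0$ for its
largest eigenvalue is also an eigenvector of $w$, and $a_{11}(v)=a_{12}(v)$.
The class $E_{11}-E_{12}$ is then effective on $X_v$, while $w$ sends it to
its negative. So no automorphism of $X_v$ realizes $w$. The construction
skips the letter $\rho_{11}$ and still produces the entropy
$\log\lambda(w)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B} A.~Beauville,
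{\it Complex Algebraic Surfaces}, 2nd ed.,
London Math. Soc. Student Texts {\bf 34}, Cambridge Univ. Press, 1996.

\bibitem{BK} E.~Bedford and K.~Kim,
{\it Dynamics of rational surface automorphisms: linear fractional recurrences},
J. Geom. Anal. {\bf 19} (2009), 553--583.

\bibitem{C} S.~Cantat,
{\it Dynamique des automorphismes des surfaces projectives complexes},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 328} (1999), 901--906.

\bibitem{D} J.~Diller,
{\it Cremona transformations, surface automorphisms, and plane cubics},
with an appendix by I.~Dolgachev,
Michigan Math. J. {\bf 60} (2011), 409--440; arXiv:0811.3038.

\bibitem{G} M.~Gromov,
{\it On the entropy of holomorphic maps},
Enseign. Math. (2) {\bf 49} (2003), 217--235.

\bibitem{H1} B.~Harbourne,
{\it Blowings-up of $\mathbb{P}^2$ and their blowings-down},
Duke Math. J. {\bf 52} (1985), 129--148.

\bibitem{H2} B.~Harbourne,
{\it Rational surfaces with infinite automorphism group and no
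antipluricanonical curve},
Proc. Amer. Math. Soc. {\bf 99} (1987), 409--414.

\bibitem{K} K.~Kim,
{\it The dynamical degrees of rational surface automorphisms},
arXiv:2211.09662.

\bibitem{L} E.~Looijenga,
{\it Rational surfaces with an anti-canonical cycle},
Ann. of Math. (2) {\bf 114} (1981), 267--322.

\bibitem{M} C.~T.~McMullen,
{\it Dynamics on blowups of the projective plane},
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 105} (2007), 49--89.

\bibitem{N} M.~Nagata,
{\it On rational surfaces I, II},
Mem. Coll. Sci. Univ. Kyoto Ser. A Math. {\bf 32} (1960), 351--370;
{\bf 33} (1960/61), 271--293.

\bibitem{PZ} F.~Perroni and D.-Q.~Zhang,
{\it Pseudo-automorphisms of positive entropy on the blowups of products of
projective spaces},
Math. Ann. {\bf 359} (2014), 189--209; arXiv:1111.3546.

\bibitem{S} H.~Sakai,
{\it Rational surfaces associated with affine root systems and geometry of
the Painlev\'e equations},
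Comm. Math. Phys. {\bf 220} (2001), 165--229.

\bibitem{U} T.~Uehara,
{\it Rational surface automorphisms with positive entropy},
Ann. Inst. Fourier (Grenoble) {\bf 66} (2016), 377--432; arXiv:1009.2143.

\bibitem{Y} Y.~Yomdin,
{\it Volume growth and entropy},
Israel J. Math. {\bf 57} (1987), 285--300.

\end{thebibliography}
\end{document}
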